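\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\mathfrak a}
\newcommand{\lk}{\mathfrak k}
\newcommand{\lm}{\mathfrak m}
\newcommand{\lp}{\mathfrak p}
\newcommand{\lnn}{\mathfrak n}
\newcommand{\hPS}{\widehat{PS}}
\newcommand{\Rad}{\mathcal R}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{The exact order of the difference between Wigner and Patterson--Sullivan distributions in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a compact locally symmetric space of rank one and dimension $d+1$, the Wigner and Patterson--Sullivan distributions of two eigenfunctions with spectral parameters $\lambda,\mu$ are known to agree up to $O(1/\mu)$ on smooth symbols, provided $\lambda-\mu$ stays bounded. We remove the condition on $\lambda-\mu$. We show that the difference belongs to the Sobolev space $H^{-s}$ exactly when $s>d$, and we determine its norm up to constant factors for all these $s$. The remainder is $o(1/\mu)$ if and only if the Wigner distributions equidistribute. For real eigenfunctions on hyperbolic surfaces and symbols of class $C^s$, $1<s\le2$, it has exact order $\mu^{-s/2}$.

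\medskip
\textit{Mathematics Subject Classification:} Primary 58J51; Secondary 53C35, 22E46.

\textit{Key words and phrases:} Patterson--Sullivan distributions, Wigner distributions, quantum unique ergodicity, horospherical Laplacian.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the distance between two phase space distributions attached to Laplace eigenfunctions. Wigner distributions are matrix elements of pseudodifferential operators, and the quantum unique ergodicity conjecture predicts that in negative curvature the diagonal ones converge to the Liouville measure. Patterson--Sullivan distributions are built from boundary values and are exact eigendistributions of the geodesic flow.

Anantharaman and Zelditch \cite{AZ1,AZ2} proved that the two families are asymptotically equal on compact hyperbolic surfaces. Hilgert and Schr\"oder \cite[Theorem 1.3]{HS} proved this in rank one, with remainder $O(1/\mu)$, and regular spectral directions in higher rank are treated in \cite{HHS}. In these results the symbol is smooth, the two spectral parameters stay at bounded distance, and the remainder is estimated from above only. Later work identifies Patterson--Sullivan distributions with products of Ruelle resonant states and computes their normalization \cite{GHW}, and extends the comparison to convex cocompact surfaces \cite{DP}.

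We work in the following setting. Let $X=G/K$ be a rank one symmetric space of the noncompact type, with $G$ connected semisimple with finite center. Let $G=KAN$ be an Iwasawa decomposition, $M$ the centralizer of $A$ in $K$, $B=K/M$, and
\[ d=\dim N=\dim X-1 . \]
Fix a cocompact torsion free discrete subgroup $\Gamma$, and put $X_\Gamma=\Gamma\backslash X$ and $Y=\Gamma\backslash G$. Functions and distributions on $SX_\Gamma=Y/M$ are regarded as $M$-invariant objects on $Y$. We write $\omega$ for the Liouville probability measure and $\Delta_Y\ge0$ for the Laplacian of a left-$G$-invariant, right-$K$-invariant metric. It defines the Sobolev norms $\|\cdot\|_{H^s}$.

Let $\phi,\psi$ be $L^2(X_\Gamma)$-normalized Laplace eigenfunctions with eigenvalues $\lambda^2+\rho^2$ and $\mu^2+\rho^2$. Throughout,
\[ \lambda\ge0,\qquad \mu\ge\mu_0,\qquad \tau:=1+|\lambda-\mu| , \]
where $\mu_0$ is a large constant. Let $T,T'\in\mathcal D'(B)$ be the boundary values of $\phi$ and $\overline\psi$. As in \cite{HS}, we put
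\[ W(a)=\langle\Op(a)\phi,\psi\rangle,\qquad PS(a)=(T\otimes T')(\Rad(\chi a)),\qquad \hPS=\frac{PS}{PS_{\psi,\psi}(1)} . \]
Here $\Op$ is the non-Euclidean quantization, $\Rad$ is the weighted Radon transform, $\chi$ is a smooth fundamental domain cutoff, and $PS_{\psi,\psi}$ belongs to the pair $(\psi,\psi)$. The definitions are recalled in Sections \ref{sec:W} and \ref{sec:PS}. The constant $\mu_0$ and the constants implied by $\lesssim$ and $\asymp$ depend on $G$, $\Gamma$ and exponents such as $s$, but not on the eigenfunctions.

Our first result holds without any relation between $\lambda$ and $\mu$.

\begin{thm}\label{thm:upper}
Let $s>d$ and $d_*=\max(d,2)$. For $a\in C^\infty(SX_\Gamma)$,
\begin{equation}\label{eq:holder}
|W(a)-\hPS(a)|\lesssim\|a\|_{C^s}\cdot
\begin{cases}\mu^{-1}\tau^{d_*-s},& s>d_*,\\ \mu^{-s/2},& d=1,\ 1<s\le2.\end{cases}
\end{equation}
Moreover, $\|\hPS\|_{H^{-s}}\lesssim\tau^{d-s}$ and
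\begin{equation}\label{eq:sobolev}
\|W-\hPS\|_{H^{-s}}\lesssim
\begin{cases}(\mu+\tau^2)^{-1}\tau^{d+2-s},& s>d+2,\\ (\mu+\tau^2)^{-(s-d)/2},& d<s<d+2.\end{cases}
\end{equation}
\end{thm}

The main result replaces the upper bound by the exact order. Let $\Delta_N\le0$ be the Laplacian along the $N$-orbits in $Y$ (see Section \ref{sec:prelim}). We measure the failure of equidistribution by
\[ \mathcal E_s:=\|(\mu+\Delta_Y)^{-1}D\|_{H^{2-s}},\qquad D:=\hPS-\hPS(1)\,\omega . \]
Note that $\hPS(1)=1$ if $\phi=\psi$, that $\hPS(1)=0$ if $\lambda\ne\mu$, and that
\begin{equation}\label{eq:sandwich}
\mu^{-1}\|D\|_{H^{-s}}\le\mathcal E_s\le\mu^{-1}\|D\|_{H^{2-s}} .
\end{equation}

\begin{thm}\label{thm:exact}
For every $s>d$,
\begin{equation}\label{eq:exact}
\|W-\hPS\|_{H^{-s}}\asymp\|\Delta_N(\mu-\Delta_N)^{-1}\hPS\|_{H^{-s}} .
\end{equation}
For every $s>\max(d,2)$,
\begin{equation}\label{eq:discr}
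\frac{\mathcal E_s}{\log(2\tau)}\lesssim\|W-\hPS\|_{H^{-s}}\lesssim\mathcal E_s .
\end{equation}
\end{thm}

In the range of \cite{HS}, where $\tau$ is bounded, the remainder is thus comparable to $\mathcal E_s$. This tells us exactly when $O(1/\mu)$ can be improved.

\begin{cor}\label{cor:que}
Let $s>d+2$. For any sequence of pairs $(\phi,\psi)$ with $\mu\to\infty$ the following are equivalent:
\begin{itemize}
\item[(i)] $W(a)-\hPS(a)=o(1/\mu)$ for every $a\in C^\infty(SX_\Gamma)$;
\item[(ii)] $\|W-\hPS\|_{H^{-s}}=o(1/\mu)$;
\item[(iii)] $W-\langle\phi,\psi\rangle\,\omega\to0$ in $\mathcal D'(SX_\Gamma)$.
\end{itemize}
\end{cor}

For $\phi=\psi$, condition (iii) is quantum unique ergodicity along the sequence. For instance, by \cite{Li} the remainder is $o(1/\mu)$ for Hecke eigenfunctions on compact congruence surfaces. Finally, we prove unconditional lower bounds.

\begin{thm}\label{thm:sharp}
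\begin{itemize}
\item[(i)] For no pair $(\phi,\psi)$ does $W-\hPS$ belong to $H^{-d}$. If $X$ is a real hyperbolic space and $s<d$, then $W-\hPS$ is not continuous in the $C^s$-norm.
\item[(ii)] If $\phi=\psi$ is real-valued and $s>0$, then
\[ \sup\{|W(a)-\hPS(a)|:\ a\in C^\infty(SX_\Gamma),\ \|a\|_{C^s}\le1\}\gtrsim\mu^{-s/2}. \]
On hyperbolic surfaces this supremum is therefore $\asymp\mu^{-s/2}$ for $1<s\le2$. In particular it is $\asymp1/\mu$ for $s=2$.
\end{itemize}
\end{thm}

We do not know whether the logarithm in \eqref{eq:discr} is necessary, or whether the second assertion of (i) holds for the other rank one spaces.

Our estimates for boundary values use the relative trace method of Bernstein and Reznikov \cite{BR}; for the regularity of a fixed boundary value see also \cite{BO}. The intertwining operator of Section \ref{sec:PS} is a truncation of the one in \cite{AZ1,HS}, and the iteration in Section \ref{sec:flow} is in the spirit of the Lasota--Yorke estimates for transfer operators. For surfaces, Han \cite{Han} recently characterized quantum unique ergodicity by an Egorov property at the Ehrenfest time. He uses the fact that a measure annihilated by $\Delta_N$ is a multiple of $\omega$. Together with the stationary phase expansion of \cite{AZ1}, this fact also gives the equivalence of (i) and (iii) in Corollary \ref{cor:que} for $d=1$ and $\phi=\psi$.

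\section{Preliminaries}\label{sec:prelim}

\subsection*{Rank One Groups}

Compact factors of $G$ act trivially on $X$, so we assume that $\g=\lk+\lp$ is simple. Write $\lnn=\g_\alpha+\g_{2\alpha}$, choose $H_0\in\la$ with $\alpha(H_0)=1$, and scale the metric so that $|H_0|=1$. This identifies $\la$ and $\la^*$ with $\mathbb R$. We identify $B$ with the unit sphere of $\lp$, and put $b_+=H_0$ and $b_-=wb_+=-H_0$, where $w\in K$ represents the nontrivial Weyl group element. Let $H:KAN\to\la$ be the Iwasawa projection. The horocycle bracket $\langle go,kb_+\rangle=-H(g^{-1}k)$ satisfies
\begin{equation}\label{eq:cocycle}
\langle gz,gb\rangle=\langle z,b\rangle+\langle go,gb\rangle,\quad \langle go,gb_+\rangle=H(g),\quad\langle go,gb_-\rangle=H(gw).
\end{equation}
We identify $G/M$ with $X\times B$ by $gM\mapsto(go,gb_+)$. The measures on $K$, $M$, $B$ have mass one, $dg=dz\,dk$, and $dn$ is normalized by $dz=dt\,dn$ for $z=e^{tH_0}no$.

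We identify $N$ with $\lnn$ by the exponential map, and put $\delta_t=\Ad(e^{tH_0})|_\lnn$ and $h(n)=H(n^{-1}w)$. By \cite[Ch.~IX, Theorem 3.8]{He} there is an $M$-invariant Euclidean norm on $\lnn$, with $\g_\alpha\perp\g_{2\alpha}$, such that
\begin{equation}\label{eq:h}
e^{2h(x'+x'')}=(1+\tfrac12|x'|^2)^2+|x''|^2,\qquad x'\in\g_\alpha,\ x''\in\g_{2\alpha}.
\end{equation}
Thus $h$ is even and $h(x)=\frac12|x|^2+O(|x|^4)$. Let $Z_1,\dots,Z_d$ be an orthonormal basis of root vectors and $\Delta_N=\sum Z_i^2$.

For $(b,b')$ near $(b_+,b_-)$ let $g(b,b')\in\overline NN$ be the element mapping $(b_+,b_-)$ to $(b,b')$. Then $g(b,b')e^{tH_0}m$ gives coordinates $(b,b',t,m)$ on an open subset of $G$. The differential of $H$ at $e$ vanishes on $\lk+\lnn\supset\overline\lnn$. Hence
\begin{equation}\label{eq:second}
H(g(b,b'))\text{ and }H(g(b,b')w)\text{ vanish to second order at }(b_+,b_-).
\end{equation}

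Right translation by $g$ is denoted by $U(g)$, and $U_t=U(e^{tH_0})$. Elements $Z\in\g$ act as left-invariant vector fields, so that $ZU(g)=U(g)\Ad(g^{-1})Z$. A $\Gamma$-invariant distribution $D$ on $G$ is identified with a distribution on $Y$ by $D(\sum_\gamma f(\gamma\,\cdot))=D(f)$.

\subsection*{Norms at a Given Scale}

Let $Z^\beta$ run through the words in a fixed basis of $\g$. For $R\ge1$, $p\in\{2,\infty\}$, a large integer $J$ and any $D\in\mathcal D'(Y)$ put
\[ |a|_{R,p}=\sum_{|\beta|\le J}R^{-|\beta|}\|Z^\beta a\|_{L^p(Y)},\qquad [D]_{R,p}=\sup\{|D(a)|:|a|_{R,p}\le1\}. \]
Then $[D]_{R,p}$ increases with $R$, and $[D]_{R,\infty}\lesssim[D]_{R,2}$. We omit $p$ from statements that hold for both values.

We suppress $J$ and allow a fixed loss of derivatives. An upper bound for $[D]_R$ means that for each large $J$ on the right there is a $J$ on the left for which it holds. A bound $|a'|_R\lesssim|a|_R$ means that for each $J$ on the left there is a suitable $J$ on the right. Numerical lower bounds for $[D]_R$ hold for every $J$. The next lemma shows that the loss disappears on summing over $R=1,2,4,\dots$. We absorb terms into a left hand side only after this summation.

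\begin{lem}\label{lem:norms}
Let $J>s\ge s'>0$.
\begin{itemize}
\item[(i)] If $\varpi>0$ satisfies $-s\le x\varpi'(x)/\varpi(x)\le-s'$ on $[1,\infty)$, then
\[ \|\varpi(\sqrt{1+\Delta_Y})D\|_2^2\asymp\sum_R\varpi(R)^2[D]_{R,2}^2 . \]
\item[(ii)] $|D(a)|\lesssim\|a\|_{C^s}\sum_RR^{-s}[D]_{R,\infty}$ and $\|a\|_{C^s}\lesssim R^s|a|_{R,\infty}$.
\end{itemize}
\end{lem}

\begin{proof}
By elliptic regularity, $[D]_{R,2}\asymp\|(1+\Delta_Y/R^2)^{-J/2}D\|_2$. So (i) follows from $\sum_R\varpi(R)^2(1+x^2/R^2)^{-J}\asymp\varpi(x)^2$. For (ii), use interpolation and the Littlewood--Paley decomposition in charts, $a=\sum_Ra_R$ with $|a_R|_{R,\infty}\lesssim R^{-s}\|a\|_{C^s}$.
\end{proof}

\subsection*{Convolution along Horospheres}

For a measure or function $\kappa$ on $N$ put $U(\kappa)=\int_NU(n)\,\kappa(dn)$. We say that a function $\kappa$ \emph{has scale} $r\ge1$ if
\[ \int_N(1+|x|)^l|\partial^\beta\kappa(x)|\,dx\lesssim r^{|\beta|}\qquad\text{for all }l,\beta . \]
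It then has every larger scale as well.

\begin{lem}\label{lem:kernel}
\begin{itemize}
\item[(i)] If all moments of $|\kappa|$ are $O(1)$, then $|U(\kappa)a|_R\lesssim|a|_R$.
\item[(ii)] Let $\kappa$ have scale $r$ and let $Z\in\lnn$. Then $ZU(\kappa)$ and $U(\kappa)Z$ have the form $rU(\kappa')$, and $U(\kappa)Z=\sum_iZ_iU(\kappa_i)$, where $\kappa'$ and $\kappa_i$ have scale $r$.
\item[(iii)] If $\kappa$ has scale $r$, then $|U(\kappa)a|_{r,p}\lesssim\sum r^{-|\beta|}\|Z^\beta a\|_p$, where the sum runs only over words of length at most $J$ in $\overline\lnn+\la+\lm$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from integration by parts and the fact that $\Ad(n)$ is polynomial in $n$. For (iii), the Poincar\'e--Birkhoff--Witt theorem expresses $\Ad(n^{-1})Z^\beta$ as a polynomial combination of products $Z'Z''$ of total length at most $|\beta|$. Here $Z'$ is a word in $\lnn$ and $Z''$ a word in $\overline\lnn+\la+\lm$. Now apply (ii) to $Z'$.
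\end{proof}

Let $q_t$ be the heat kernel of $\Delta_N$ on $N$. Its left-invariant derivatives of order $j$ are $O(t^{-(d+j)/2}e^{-c\dist(e,n)^2/t})$, see \cite[Theorem IV.4.2]{VSC}. Hence the probability density $q_{1/r^2}$ has scale $r$. Put
\[ Q_r=U(q_{1/r^2}),\qquad I_r=\int_0^1U(q_{t/r^2})\,dt,\qquad S=(\mu-\Delta_N)^{-1}=\int_0^\infty e^{-\mu t}U(q_t)\,dt . \]
By Lemma \ref{lem:kernel}(i), the operators $Q_r$, $I_r$, $\mu S$ and $\Delta_NS=\mu S-1$ are uniformly bounded for all the norms $|\cdot|_R$. They act on distributions by duality, and
\begin{equation}\label{eq:heat}
1-Q_r=-r^{-2}\Delta_NI_r=-\Delta_NS\,(\mu r^{-2}I_r+1-Q_r).
\end{equation}

\section{Helgason Boundary Values}

The spherical principal series acts on $L^2(B)$ by
\[ \pi_\lambda(g)u(b)=e^{(i\lambda+\rho)\langle go,b\rangle}u(g^{-1}b). \]
The boundary values are determined by $\phi(go)=T(\pi_\lambda(g)1)$ and $\overline\psi(go)=T'(\pi_\mu(g)1)$. Put $T_g=T\circ\pi_\lambda(g)$ and $T'_g=T'\circ\pi_\mu(g)$. By \cite[Section 3]{HS}, these depend only on $\Gamma g$, and
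\[ \Phi u(g)=T_g(u),\qquad\Psi v(g)=T'_g(v)\qquad(u,v\in C^\infty(B)) \]
define equivariant isometries $L^2(B)\to L^2(Y)$. Let $\Delta_B\ge0$ be the Laplacian of the sphere, let $\sigma>d/2$ be an integer, and put $\|u\|_{\pm\sigma,R}=\|(1+\Delta_B/R^2)^{\pm\sigma/2}u\|_2$.

\begin{lem}\label{lem:T}
\begin{itemize}
\item[(i)] Uniformly in $\vartheta\in C^\infty(B)$ and $R\ge1$, we have $\int_Y\|\vartheta T_g\|^2_{-\sigma,R}\,dg\asymp R^d\|\vartheta\|_2^2$.
\item[(ii)] Fix $\vartheta\in C^\infty(B)$ equal to $1$ on a nonempty open set. For $R\ge\max(1,\lambda)$ and $g\in G$ we have $\|T_g\|_{-\sigma,R}\asymp\|\vartheta T\|_{-\sigma,R}\asymp R^{d/2}$.
\end{itemize}
The same holds for $T'$ and $\mu$.
\end{lem}

\begin{proof}
Let $(e_i)$ be an orthonormal eigenbasis of $\Delta_B$ with eigenvalues $\nu_i$. Since $\Phi$ is isometric, the integral in (i) equals $\sum_i(1+\nu_i/R^2)^{-\sigma}\|\vartheta e_i\|_2^2$. The sum of $|e_i|^2$ over each eigenspace is constant, so Weyl's law gives (i).

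For $R\ge\max(1,\lambda)$ and $g$ in a compact set, $\pi_\lambda(g)^{\pm1}$ is uniformly bounded for $\|\cdot\|_{\sigma,R}$. As $Y$ is compact, all the norms $\|T_g\|_{-\sigma,R}$ are comparable. By (i) they are $\asymp R^{d/2}$. The action of $\Gamma$ on $B$ is minimal, so there is a finite partition of unity $\vartheta_j$ supported in translates $\gamma_j\{\vartheta=1\}$. Then $T(u)=\sum_j(\vartheta T)(\pi_\lambda(\gamma_j^{-1})(\vartheta_ju))$, which gives $\|T\|_{-\sigma,R}\lesssim\|\vartheta T\|_{-\sigma,R}$. The converse is clear.
\end{proof}

\section{Wigner Distributions}\label{sec:W}

From now on $\Lambda=\lambda+\mu$, and $l$ denotes an arbitrarily large exponent.

The quantization acts on $\phi$ by $\Op(a)\phi(z)=T(a(z,\cdot)e^{(i\lambda+\rho)\langle z,\cdot\rangle})$. For $a\in C^\infty(Y)$ and $v\in C^\infty(B)$ put
\[ a_g(kb_+)=\int_Ma(gkm)\,dm,\qquad\Theta(a)=\int_YT_g(a_g)\,dg,\qquad W_v(a)=\Theta(a\,\Psi v). \]
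Then $W=W_1$. As a distribution on $G$,
\[ \Theta(f)=T\Big(kb_+\mapsto\int f(ke^{tH_0}nm)\,e^{(i\lambda+\rho)t}\,dt\,dn\,dm\Big). \]
Hence $\lnn\Theta=0$ and $H_0\Theta=(i\lambda-\rho)\Theta$.

\begin{lem}\label{lem:Wv}
There is an integer $\sigma'$ such that
\[ [W_v]_{R,\infty}\lesssim R^{d/2}\|v\|_{\sigma,R},\qquad [W_v]_{R,2}\lesssim(R+\lambda)^{d/2}\|v\|_{C^{\sigma'}} . \]
\end{lem}

\begin{proof}
For $R'\ge R$ we have $|W_v(a)|\le\int_Y\|T_g\|_{-\sigma,R'}\|(a\Psi v)_g\|_{\sigma,R}\,dg$. The last norm involves only derivatives along $K$, and $\pi_\mu|_K$ does not depend on $\mu$. So its $L^2(dg)$-norm is $\lesssim|a|_{R,\infty}\|v\|_{\sigma,R}$. The first bound follows from Lemma \ref{lem:T}(i) with $R'=R$.

For the second bound take $R'=R+\lambda$, and use Lemma \ref{lem:T}(ii) and
\[ \|(a\Psi v)_g\|_{\sigma,R}\lesssim\|\Psi v(g\,\cdot)\|_{C^\sigma(K)}\sum_{|\beta|\le\sigma}R^{-|\beta|}\|Z^\beta a(g\,\cdot)\|_{L^2(K)} . \]
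By the Sobolev inequality on $K$, the first factor has $L^2(dg)$-norm $\lesssim\|v\|_{C^{\sigma'}}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{prop:W}
\begin{itemize}
\item[(i)] For $R\ge\sqrt\mu$ we have $[W]_{R,\infty}\lesssim(R^2/\mu)^{d/2}(1+\tau/R)^{-l}$.
\item[(ii)] Fix $v\in C^\infty(B)$ vanishing near $b_-$. For all $R\ge1$ we have $[W_v]_{R,2}\lesssim R^{d/2}(1+\Lambda/R)^{-l}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $V_0,\dots,V_d$ be a basis of $\la+\lnn$ whose projection to $\lp$ is orthonormal. Let $\xi_j$ be the corresponding components of $\xi(b)=(\lambda b_++\mu b)/R$, and let $\langle\xi\rangle^2=1+|\xi|^2$. The triangle inequality gives
\begin{equation}\label{eq:xi}
R|\xi|\ge|\lambda-\mu|,\qquad 2R|\xi|\ge\mu|b-b_-| .
\end{equation}
By the product rule, $V_jW_u=W_{iR\xi_ju+A_ju}$, where the $A_j$ are first order differential operators on $B$ independent of $\lambda,\mu$. With $u_j=-i\xi_j\langle\xi\rangle^{-2}v$ we obtain
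\[ W_v=\sum_jR^{-1}V_jW_{u_j}+W_u,\qquad u=\langle\xi\rangle^{-2}v-R^{-1}\sum_jA_ju_j . \]
Suppose that $1\le r\le R$ and that $\mu/R\lesssim r\langle\xi\rangle$ on the support of $v$. If $|\partial^\beta v|\lesssim r^{|\beta|}\langle\xi\rangle^{-l}$ for all $\beta$, then $u$ and the $u_j$ satisfy the same bounds with $l+1$ in place of $l$. By iteration, for fixed $v$, the distribution $W_v$ is a finite sum of terms $R^{-j}V_{i_1}\cdots V_{i_j}W_{v'}$. Here $v'$ is supported in the support of $v$, and $|\partial^\beta v'|\lesssim r^{|\beta|}\langle\xi\rangle^{-l}$ with $l$ as large as we please.

In (i) we may take $r=R$, and \eqref{eq:xi} gives $\|v'\|_{\sigma,R}\lesssim(R/\mu)^{d/2}(1+\tau/R)^{-l}$. In (ii) we have $|\xi|\gtrsim\Lambda/R$ on the support of $v$. So we may take $r=1$, and $\|v'\|_{C^{\sigma'}}\lesssim(1+\Lambda/R)^{-l}$. Both assertions follow from Lemma \ref{lem:Wv}.
\end{proof}

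\section{Patterson--Sullivan Distributions}\label{sec:PS}

\subsection*{Uniform Estimates}

Put $d_{\lambda,\mu}(g)=e^{(i\lambda+\rho)H(g)+(i\mu+\rho)H(gw)}$. For $f\in C_c^\infty(G)$ let
\[ \Rad f(gb_+,gb_-)=\int d_{\lambda,\mu}(ge^{tH_0})f(ge^{tH_0}m)\,dt\,dm, \]
extended by zero to the diagonal of $B\times B$. Then $PS(f)=(T\otimes T')(\Rad f)$. By \eqref{eq:cocycle}, $\Rad$ intertwines left translation with $\pi_\lambda\otimes\pi_\mu$, so
\begin{equation}\label{eq:transl}
PS(f(g^{-1}\cdot))=(T_g\otimes T'_g)(\Rad f).
\end{equation}
With $\nu=\lambda-\mu$ we have $d_{\lambda,\mu}(ge^{tH_0})=e^{i\nu t}d_{\lambda,\mu}(g)$, and hence
\begin{equation}\label{eq:flow}
PS\circ U_t=e^{-i\nu t}PS .
\end{equation}
Fix $\zeta\in C_c^\infty(0,1)$ with integral one. Then $PS(a)=PS(\tilde a)$, where
\begin{equation}\label{eq:tilde}
\tilde a=\int\zeta(t)e^{i\nu t}\,U(e^{tH_0}m)a\,dt\,dm .
\end{equation}
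If $u$ and $v$ are supported near $b_+$ and $b_-$, then $\Rad f_{u,v}=u\otimes v$ for
\begin{equation}\label{eq:fuv}
f_{u,v}(g(b,b')e^{tH_0}m)=u(b)\,v(b')\,\zeta(t)\,d_{\lambda,\mu}(g(b,b')e^{tH_0})^{-1}.
\end{equation}
An \emph{$R$-bump} on a Lie group of dimension $n$ is a function supported within distance $O(1/R)$ of the identity whose derivatives of order $j$ are $O(R^{n+j})$.

\begin{prop}\label{prop:PS}
\begin{itemize}
\item[(i)] $[PS]_{R,\infty}\lesssim(R^2+\mu)^{d/2}(1+\tau/R)^{-l}$ for $R\ge1$.
\item[(ii)] $[PS]_{R,2}\asymp R^d$ for $R\ge\Lambda$.
\item[(iii)] $[PS]_{R,2}\lesssim\mu^{d/2}R^d(1+\tau/R)^{-l}$ for $R\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
Since $PS(H_0^la)=(-i\nu)^lPS(a)$, any upper bound for $[PS]_R$ may be multiplied by $(1+\tau/R)^{-l}$. In (i) and (iii) we may therefore ignore powers of $1+\tau/R$.

(i) Let $R\ge\sqrt\Lambda$ and $|a|_{R,\infty}\le1$. Choose an $R$-bump $\theta$ on $G$ with integral one, and put $f_g=\theta\cdot a(g\,\cdot)$. If $\chi$ is a fundamental domain cutoff, then so is $\int\chi(g)\theta(g^{-1}\cdot)\,dg$. Thus \eqref{eq:transl} gives
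\[ PS(a)=\int_Y(T_g\otimes T_g')(\Rad f_g)\,dg . \]
The function
\[ \Rad f_g(b,b')=d_{\lambda,\mu}(g(b,b'))\int e^{i\nu t}f_g(g(b,b')e^{tH_0}m)\,dt\,dm \]
is supported within $O(1/R)$ of $(b_+,b_-)$. The derivatives of order $j$ of the integral are $O(R^{2d+j})$. Those of the first factor are $O(R^j)$ on the support, by \eqref{eq:second} and $\Lambda\le R^2$. So $\Rad f_g$ has norm $O(R^d)$ in the tensor square of $\|\cdot\|_{\sigma,R}$. Choose cutoffs $\vartheta,\vartheta'$ with $L^2$-norms $O(R^{-d/2})$ such that $\vartheta\otimes\vartheta'=1$ on the support. By Lemma \ref{lem:T}(i),
\[ |PS(a)|\lesssim R^d\int_Y\|\vartheta T_g\|_{-\sigma,R}\|\vartheta'T'_g\|_{-\sigma,R}\,dg\lesssim R^d . \]
By monotonicity, $[PS]_{R,\infty}\lesssim(R^2+\Lambda)^{d/2}$ for all $R$. Finally, $R^2+\Lambda\lesssim(R^2+\mu)(1+\tau/R)$.

(ii) On compact sets the derivatives of order $j$ of $d_{\lambda,\mu}^{\pm1}$ are now $O(R^j)$. So $\Rad(\chi a)$ has tensor norm $\lesssim|a|_{R,2}$, and Lemma \ref{lem:T}(ii) gives the upper bound. With $\sigma\ge J$, the same lemma provides $u,v$ supported near $b_+,b_-$ such that $\|u\|_{\sigma,R},\|v\|_{\sigma,R}\lesssim1$ and $|T(u)T'(v)|\gtrsim R^d$. The periodization $a$ of $f_{u,v}$ satisfies $|a|_{R,2}\lesssim1$ and $PS(a)=T(u)T'(v)$.

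(iii) For $R\ge\sqrt\mu$, part (ii) gives $[PS]_{R,2}\lesssim(R+\Lambda)^d$, and $R+\Lambda\lesssim\sqrt\mu\,R\,(1+\tau/R)$. For $R\le\sqrt\mu$, apply the Sobolev inequality at scale $1/R$ in the $2d$ directions transversal to $AM$. It gives $|\tilde a|_{R,\infty}\lesssim R^d|a|_{R,2}$, and we conclude by (i).
\end{proof}

\subsection*{The Truncated Intertwining Operator}

Fix a radial function $\eta\in C_c^\infty(N)$ with small support, equal to $1$ near $e$. Put
\[ c_\mu=\int_Ne^{-(i\mu+\rho)h}\eta\,dn,\qquad \ell=c_\mu^{-1}e^{-(i\mu+\rho)h}\eta,\qquad L=U(\ell). \]
By stationary phase, $|c_\mu|\asymp\mu^{-d/2}$. Define $v_0\in C^\infty(B)$ by $v_0(n^{-1}b_-)=\eta(n)$ and $v_0(b_+)=0$.

\begin{lem}\label{lem:inter}
$W_{v_0}=c_\mu\,PS\circ L$.
\end{lem}

\begin{proof}
Both sides are $M$-invariant. For $M$-invariant $f\in C_c^\infty(G)$, the value $W_{v_0}(f)$ is obtained by applying $T\otimes T'$ to
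\[ \int_Xf(z,b)\,e^{(i\lambda+\rho)\langle z,b\rangle+(i\mu+\rho)\langle z,b'\rangle}\,v_0(g_{z,b}^{-1}b')\,dz , \]
where $g_{z,b}(o,b_+)=(z,b)$. This vanishes for $b=b'$. For $(b,b')=(gb_+,gb_-)$ substitute $z=ge^{tH_0}no$. By \eqref{eq:cocycle}, $\langle z,b\rangle=H(ge^{tH_0})$ and $\langle z,b'\rangle=H(ge^{tH_0}w)-h(n)$. The last factor is $\eta(n)$. So the integral equals $c_\mu\Rad(Lf)(b,b')$.
\end{proof}

Take $\phi=\psi$ and the test function $1$. Proposition \ref{prop:W}(ii) shows that $c_\mu PS_{\psi,\psi}(1)=1+\epsilon_\psi$ with $\epsilon_\psi=O(\mu^{-l})$. Thus $\hPS$ is well defined, and it is $PS$ times a factor of modulus $\asymp\mu^{-d/2}$. For arbitrary $\phi$ put
\[ E=W-\hPS,\qquad E_0=\hPS\circ(L-1). \]
Then
\begin{equation}\label{eq:E}
E-E_0=\epsilon_\psi\,\hPS\circ L+W_{1-v_0},\qquad E_0=(1+\epsilon_\psi)^{-1}W_{v_0}-\hPS .
\end{equation}

We need the following estimate for functions $f$ on $N$ with values in a Banach space:
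\begin{equation}\label{eq:osc}
\text{if }\|\partial^{\beta'}f\|\lesssim\mu^{|\beta'|/2}\text{ on }\operatorname{supp}\eta,\text{ then }\Big\|\int\ell(x)x^\beta f(x)\,dx\Big\|\lesssim\mu^{-|\beta|/2}.
\end{equation}
To prove it, substitute $x=y/\sqrt\mu$. The new phase has gradient of size $\asymp|y|$ and bounded higher derivatives. Each integration by parts therefore gains a factor $(1+|y|)^{-1}$. Only finitely many $\beta'$ are used.

\begin{lem}\label{lem:L}
\begin{itemize}
\item[(i)] $|La|_{R,2}\lesssim|a|_{R,2}$ for all $R\ge1$.
\item[(ii)] For $R\le\sqrt\mu$ we have $|La-a|_R\lesssim\mu^{-1}\sum_{i,j}|Z_iZ_ja|_R$, and
\[ La-a=-\frac{i}{2\mu}\Delta_Na+\sum_jZ_ja_j\quad\text{with}\quad|a_j|_R\lesssim R^3\mu^{-2}|a|_R . \]
\end{itemize}
\end{lem}

\begin{proof}
(i) The mixed Hessian of $h(n^{-1}n')$ is nondegenerate near $(e,e)$. An oscillatory integral operator on $\mathbb R^d$ with such a phase, frequency $\mu$ and a fixed compactly supported amplitude has $L^2$-norm $O(\mu^{-d/2})$, see \cite{Ho}. Hence $\int_\Omega|La(gn)|^2dn\lesssim\int_{\Omega'}|a(gn)|^2dn$ for suitable small neighborhoods $\Omega,\Omega'$ of $e$. Integration over $g\in Y$ gives $\|La\|_2\lesssim\|a\|_2$. Commuting $Z^\beta$ with $L$ only multiplies the amplitude by polynomials.

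(ii) The kernel $\ell$ is even and has integral one. By stationary phase, $\int\ell\,x_jx_k\,dx=-i\delta_{jk}/\mu+O(\mu^{-2})$. We insert Taylor's formula
\[ U(\exp x)a=\sum_{j<k}\frac{x^ja}{j!}+\int_0^1\frac{(1-t)^{k-1}}{(k-1)!}\,U(\exp tx)\,x^ka\,dt , \]
in which $x=\sum x_jZ_j$ commutes with $U(\exp tx)$. In the norm $|\cdot|_R$, each $x$-derivative of $U(\exp tx)$ costs a factor $O(R)$, so \eqref{eq:osc} applies to the remainder. The case $k=2$ gives the first assertion. For the second, take $k=4$ and move one factor $x$ to the left.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:upper}}

Proposition \ref{prop:PS}(iii) and Lemma \ref{lem:L} give
\[ [\hPS]_{R,2}\lesssim R^d(1+\tau/R)^{-l},\qquad[E_0]_{R,2}\lesssim\frac{R^{d+2}}{\mu+R^2}(1+\tau/R)^{-l}. \]
Summing with Lemma \ref{lem:norms}(i), we obtain $\|\hPS\|_{H^{-s}}\lesssim\tau^{d-s}$, as well as \eqref{eq:sobolev} for $E_0$. It thus suffices to show
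\begin{equation}\label{eq:EE0}
\|E\|_{H^{-s}}\asymp\|E_0\|_{H^{-s}}\qquad(s>d).
\end{equation}
By \eqref{eq:E}, Proposition \ref{prop:W}(ii) and $\mu\le\Lambda\lesssim\mu\tau$,
\[ \|E-E_0\|_{H^{-s}}\lesssim\mu^{-l}\tau^{d-s}+\Lambda^{d/2-s}\lesssim\mu^{-d/2}\Lambda^{d-s}. \]
For $R\ge\Lambda$ we have $[\hPS]_{R,2}\gtrsim\mu^{-d/2}R^d$ by Proposition \ref{prop:PS}(ii), while $[W]_{R,2}+[W_{v_0}]_{R,2}\lesssim R^{d/2}$ by Lemma \ref{lem:Wv}. So for a large constant $C$,
\begin{equation}\label{eq:tail}
[E]_{R,2},\ [E_0]_{R,2}\gtrsim\mu^{-d/2}R^d\qquad(R\ge C\Lambda).
\end{equation}
Both norms in \eqref{eq:EE0} are therefore $\gtrsim\mu^{-d/2}\Lambda^{d-s}$. This proves \eqref{eq:EE0}.

We turn to \eqref{eq:holder}. For $R\le\sqrt\mu$ we use \eqref{eq:E}, Lemma \ref{lem:L}(ii) and Propositions \ref{prop:W}(ii) and \ref{prop:PS}(i). For $R\ge\sqrt\mu$ we estimate $W$ and $\hPS$ separately, by Propositions \ref{prop:W}(i) and \ref{prop:PS}(i). The result is
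\[ [E]_{R,\infty}\lesssim(1+\tau/R)^{-l}\cdot\begin{cases}R^2/\mu,&R\le\sqrt\mu,\\(R^2/\mu)^{d/2},&R\ge\sqrt\mu.\end{cases} \]
In both cases the last factor is at most $R^{d_*}/\mu$. Lemma \ref{lem:norms}(ii) now gives \eqref{eq:holder}, except when $d=1$ and $s=2$.

In that case the pieces $a_R$ with $R>\sqrt\mu$ still contribute $O(\|a\|_{C^2}/\mu)$. The sum $a'$ of the other pieces is a mollification of $a$, with $\|a'\|_{C^{2+j}}\lesssim\mu^{j/2}\|a\|_{C^2}$. Hence $E(a')=O(\|a\|_{C^2}/\mu)$, by \eqref{eq:E} and the first estimate of Lemma \ref{lem:L}(ii) at $R=\sqrt\mu$. \qed

\section{Eigendistributions of the Geodesic Flow}\label{sec:flow}

From now on
\[ D=\hPS-\hPS(1)\,\omega,\qquad F=D\circ\Delta_NS=\Delta_N(\mu-\Delta_N)^{-1}\hPS . \]
Then $D(1)=0$ and $E_0=D\circ(L-1)$. Since $\hPS(1)=0$ for $\nu\neq0$, the distribution $D$ satisfies \eqref{eq:flow}. The bounds on $S$ and the identity $\Delta_N=\Delta_NS(\mu-\Delta_N)$ give
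\begin{equation}\label{eq:F}
\frac{[\Delta_ND]_R}{\mu+R^2}\lesssim[F]_R\lesssim\frac{[\Delta_ND]_R}{\mu},\qquad [F]_R\lesssim\frac{R^2}{\mu+R^2}[D]_R .
\end{equation}

\subsection*{Control by Horospherical Derivatives}

The operator $\Delta_N$ is not elliptic on $Y$. We show that it nevertheless controls $D$.

\begin{prop}\label{prop:flow}
\begin{itemize}
\item[(i)] Let $r=\min(R,\sqrt\mu)$, let $Z\in\lnn$, and let $\kappa$ have scale $r$. Then
\[ |D(U(\kappa)Za)|\lesssim\frac\mu r\,[F]_R\,|a|_R . \]
If $R\le\sqrt\mu$, then also $[ZD]_R\lesssim(\mu/R)[F]_R$.
\item[(ii)] $[D]_{R,2}\lesssim\log(2R)\,R^{-2}[\Delta_ND]_{R,2}$.
\item[(iii)] If $0<\epsilon<1$ and $\epsilon R\ge\tau$, then $[D]_R\le C[D]_{\epsilon R}+C_\epsilon R^{-2}[\Delta_ND]_R$. Here $C$ and the loss of derivatives do not depend on $\epsilon$.
\end{itemize}
\end{prop}

\begin{proof}
For any $1\le r\le R$ put $a^{(j)}=(Q_rU_{-1})^jQ_ra$. Then
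\[ a^{(j)}=U(\kappa_j)U_{-j}a,\qquad\kappa_j=q*(\delta_{-1})_*q*\dots*(\delta_{-j})_*q,\qquad q=q_{1/r^2}. \]
The map $\delta_{-i}$ contracts distances in $N$ by a factor $e^{-i}$ at least. So $\kappa_j$ is $q$ convolved on the right with a probability measure whose moments are bounded uniformly in $j$. Right-invariant derivatives fall on $q$, and hence $\kappa_j$ has scale $r$ uniformly in $j$. Moreover, $U_{-j}$ does not increase derivatives along $\overline\lnn+\la+\lm$. Lemma \ref{lem:kernel}(iii) gives
\begin{equation}\label{eq:bounded}
|a^{(j)}|_R\lesssim|a|_R\qquad\text{uniformly in }j .
\end{equation}
By \eqref{eq:flow}, $e^{i\nu}D(a^{(j)})=D((1-Q_r)U_{-1}a^{(j)})+D(a^{(j+1)})$. So, if $a^{(j)}\to0$ in $C^\infty(Y)$,
\begin{equation}\label{eq:iterate}
|D(a)|\lesssim[D\circ(1-Q_r)]_R\Big(|a|_R+\sum_{j\ge0}|a^{(j)}|_R\Big).
\end{equation}

(i) For $Z\in\g_{k\alpha}$ we have $U_{-j}Z=e^{-kj}ZU_{-j}$. By Lemma \ref{lem:kernel}(ii), the proof of \eqref{eq:bounded} gives $|(Za)^{(j)}|_R\lesssim re^{-j}|a|_R$. For $r=\min(R,\sqrt\mu)$, formulas \eqref{eq:iterate} and \eqref{eq:heat} now yield
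\[ |D(Za)|\lesssim\mu r^{-2}[F]_R\,\big(|Za|_R+r|a|_R\big). \]
This contains the second assertion. For the first, write $U(\kappa)Za=\sum_iZ_iU(\kappa_i)a$ as in Lemma \ref{lem:kernel}(ii), and note that $|Z_iU(\kappa_i)a|_R\lesssim r|a|_R$.

(ii) Take $r=R$. Since $D(1)=0$, we may assume that $a$ has mean zero. We use the exponential decay of matrix coefficients \cite[Section 2.4]{KM}: there are $c,s_0>0$ such that $|\langle U(g)a,a\rangle|\lesssim e^{-c\dist(o,go)}\|a\|^2_{H^{s_0}}$ for all such $a$. As $\dist(o,no)\ge h(n)$, formula \eqref{eq:h} gives
\[ \|a^{(j)}\|_2^2\lesssim\|a\|_{H^{s_0}}^2\iint\kappa_j(n)\kappa_j(n')\,\big(1+e^j|n^{-1}n'|\big)^{-c}\,dn\,dn' . \]
We have $\kappa_j\lesssim R^d$. Splitting the integral at $|n^{-1}n'|=e^{-j/2}$, we find $\|a^{(j)}\|_2\lesssim R^Ce^{-c'j}|a|_{R,2}$. Interpolation with \eqref{eq:bounded} gives
\[ |a^{(j)}|_{R,2}\lesssim\min(1,R^Ce^{-c''j})\,|a|_{R,2}. \]
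The sum over $j$ is $O(\log(2R)|a|_{R,2})$. Now use \eqref{eq:iterate} and the first identity in \eqref{eq:heat}.

(iii) Let $r=\epsilon R$ and $a'=U_{\log\epsilon}\,\tilde a$, with $\tilde a$ as in \eqref{eq:tilde}. Then $|D(a)|=|D(a')|$ and $|a'|_R\le C_\epsilon|a|_R$. The function $a'$ is $M$-invariant. An $H_0$-derivative falls on $\zeta(t)e^{i\nu t}$ and costs $O(\tau)$, and a derivative along $\overline\lnn$ costs $O(\epsilon R)$. Since $\tau\le r$, Lemma \ref{lem:kernel}(iii) gives $|Q_ra'|_r\le C|a|_R$. It remains to write $a'=Q_ra'-r^{-2}\Delta_NI_ra'$.
\end{proof}

\subsection*{Averaging the Intertwining Operator}

Roughly speaking, $L$ acts as $e^{-i\Delta_N/2\mu}$, so $L-1$ is small at many frequencies. Averaging along the geodesic flow removes this difficulty. Put
\[ P_t=\int\zeta(t')\,U_{t+t'}LU_{-t-t'}\,dt' . \]
By \eqref{eq:flow},
\begin{equation}\label{eq:P}
[D\circ(1-P_t)]_R\le C_t[E_0]_R .
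\end{equation}

\begin{lem}\label{lem:P}
For $1\le e^{2t}\le\sqrt\mu$ we have $P_t=U(p_t)$, where $p_t$ has scale $e^{-t}\sqrt\mu$ uniformly in $t$.
\end{lem}

\begin{proof}
We have $p_0(x)=\int\zeta(t)e^{-2\rho t}\ell(\delta_{-t}x)\,dt$. By \eqref{eq:h}, on the support of the integrand $|\partial_th(\delta_{-t}x)|\asymp|x|^2$, and all higher $t$-derivatives are $O(|x|^2)$. So each integration by parts in $t$ gains a factor $(\mu|x|^2)^{-1}$. Each $x$-derivative produces factors which, together with their $t$-derivatives, cost at most $O(\sqrt\mu+\mu|x|)$. Hence
\[ |\partial^\beta p_0(x)|\lesssim\mu^{(d+|\beta|)/2}(1+\mu|x|^2)^{-l}. \]
The lemma follows from $p_t=e^{-2\rho t}p_0\circ\delta_{-t}$ and $|\delta_tx|\le\sqrt\mu\,|x|$.
\end{proof}

\begin{prop}\label{prop:compare}
\begin{itemize}
\item[(i)] $[E_0]_{R,2}\lesssim[F]_{R,2}$.
\item[(ii)] If $0<\epsilon<1$ and $\mu\ge\epsilon^{-8}$, then $[F]_R\le C_\epsilon[E_0]_R+C\epsilon[F]_R$. Here $C$ and the loss of derivatives do not depend on $\epsilon$.
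\end{itemize}
\end{prop}

\begin{proof}
For $R\le\sqrt\mu$, Lemma \ref{lem:L}(ii) and Proposition \ref{prop:flow}(i) give
\[ \Big[E_0+\frac i{2\mu}\Delta_ND\Big]_R\lesssim\frac{R^2}\mu[F]_R . \]
Together with \eqref{eq:F}, this proves (i) for $R\le\sqrt\mu$ and (ii) for $R\le\epsilon\sqrt\mu$.

To prove (i) for $R\ge\sqrt\mu$, put $Q=Q_{\sqrt\mu}$. By \eqref{eq:heat} and Lemma \ref{lem:L}(i), $|D((1-Q)(L-1)a)|\lesssim[F]_{R,2}|a|_{R,2}$. The remaining part of $E_0(a)$ is
\[ D(Q(L-1)a)=\sum_j\int\ell(x)x_jf_j(x)\,dx,\qquad f_j(x)=\int_0^1D(QU(\exp tx)Z_ja)\,dt . \]
For $x$ in the support of $\eta$, the kernel of $\mu^{-|\beta|/2}\partial_x^\beta\,QU(\exp tx)$ has scale $\sqrt\mu$. Proposition \ref{prop:flow}(i) therefore gives $|\partial^\beta f_j|\lesssim\mu^{(1+|\beta|)/2}[F]_{R,2}|a|_{R,2}$. Now \eqref{eq:osc} proves (i).

To prove (ii) for $R>\epsilon\sqrt\mu$, define $t$ by $e^{-t}=\epsilon^2$ and write
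\[ F(a)=D\big((1-P_t)\Delta_NSa\big)+\sum_jD\big(P_tZ_j\,Z_jSa\big). \]
The first term is bounded by \eqref{eq:P}. Let $r=\min(R,\sqrt\mu)\ge\epsilon\sqrt\mu$. By Lemmas \ref{lem:P} and \ref{lem:kernel}(ii), $P_tZ_j=\epsilon^2\sqrt\mu\,U(\kappa)$ with $\kappa$ of scale $r$. Since $|Sa|_R\lesssim\mu^{-1}|a|_R$, Proposition \ref{prop:flow}(i) bounds the sum by
\[ C\epsilon^2\sqrt\mu\,r^{-1}[F]_R|a|_R\le C\epsilon[F]_R|a|_R . \qedhere \]
\end{proof}

\subsection*{Proof of Theorem \ref{thm:exact}}

Let $s>d$. By Theorem \ref{thm:upper} and \eqref{eq:F}, both $D$ and $F$ belong to $H^{-s}$. Summing Proposition \ref{prop:compare} with Lemma \ref{lem:norms}(i), we get
\[ \|E_0\|_{H^{-s}}\lesssim\|F\|_{H^{-s}},\qquad\|F\|_{H^{-s}}\le C_\epsilon\|E_0\|_{H^{-s}}+C\epsilon\|F\|_{H^{-s}} . \]
Fix $\epsilon$ with $C\epsilon\le\frac12$, and take $\mu_0\ge\epsilon^{-8}$. In view of \eqref{eq:EE0}, this proves \eqref{eq:exact}.

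Now assume also $s>2$. The weight $\varpi(R)=R^{2-s}/(\mu+R^2)$ satisfies the hypothesis of Lemma \ref{lem:norms}(i) with $s'=s-2$, so $\mathcal E_s^2\asymp\sum_R\varpi(R)^2[D]^2_{R,2}$. The last estimate in \eqref{eq:F} gives $\|F\|_{H^{-s}}\lesssim\mathcal E_s$. The first one gives
\[ \sum_R\varpi(R)^2\big(R^{-2}[\Delta_ND]_{R,2}\big)^2\lesssim\|F\|^2_{H^{-s}} . \]
Let $\epsilon$ be a negative power of $2$. Apply Proposition \ref{prop:flow}(ii) for $R<\tau/\epsilon$, and Proposition \ref{prop:flow}(iii) for $R\ge\tau/\epsilon$. Since $\varpi(R)\le\epsilon^{s-2}\varpi(\epsilon R)$, we obtain
\[ \mathcal E_s\le C\epsilon^{s-2}\mathcal E_s+C_\epsilon\log(2\tau)\|F\|_{H^{-s}} . \]
For small $\epsilon$ the first term is absorbed. This proves \eqref{eq:discr}. \qed

\subsection*{Proof of Corollary \ref{cor:que}}

By Theorem \ref{thm:upper}, $\mu E$ is bounded in $H^{-s'}$ for every $s'>d+2$. Rellich's theorem shows that (i) and (ii) are equivalent. Since $E\to0$ and $W(1)=\langle\phi,\psi\rangle$, condition (iii) says that $D\to0$ in $\mathcal D'$.

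The distributions $D$ are bounded in $H^{-s'}$ for every $s'>d$. So (iii) implies $\|D\|_{H^{2-s}}\to0$, and (ii) follows from \eqref{eq:discr} and \eqref{eq:sandwich}. Conversely, these two estimates and Theorem \ref{thm:upper} give
\[ \|D\|_{H^{-s}}\lesssim\min\big(\log(2\tau)\,\mu\|E\|_{H^{-s}},\ \tau^{d-s}\big). \]
Under (ii) the right hand side tends to zero. \qed

\section{Proof of Theorem \ref{thm:sharp}}

For $D'\in\mathcal D'(Y)$ and $f\in C_c^\infty(G)$ put $(D'\star f)(g)=D'(f(g^{-1}\cdot))$. For $a'\in C(Y)$ we have $\int_Ya'\,(D'\star f)\,dg=D'(a)$, where $a=\int_Ga'(g)f(g^{-1}\cdot)\,dg$. Hence
\begin{equation}\label{eq:star}
\int_YD'\star f=D'(1)\int_Gf,\qquad\|D'\star f\|_1\le[D']_{R,\infty}\sum_{|\beta|\le J}R^{-|\beta|}\|Z^\beta f\|_1 .
\end{equation}
If $\Rad f=u\otimes v$, then $PS\star f=\Phi u\cdot\Psi v$ by \eqref{eq:transl}.

\subsection*{The Critical Regularity}

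By \eqref{eq:tail} and Lemma \ref{lem:norms}(i), $E\notin H^{-d}$.

Now let $\g_{2\alpha}=0$, so that $\rho=d/2$. In this paragraph constants may depend on $\phi$ and $\psi$. Choose nonzero $u,v$ supported near $b_+,b_-$. Put $R=e^t$, $u_t=\pi_\lambda(e^{tH_0})u$ and $v_t=\pi_\mu(e^{-tH_0})v$. In the noncompact picture these are $L^2$-normalized dilates of $u$ and $v$. So they are supported in balls of radius $O(1/R)$, and their derivatives of order $j$ are $O(R^{d/2+j})$. Thus $\|Z^\beta f_{u_t,v_t}\|_1\lesssim R^{|\beta|-d}$, and \eqref{eq:star} gives
\[ R^{-d}[PS]_{R,\infty}\gtrsim\int_Y|\Phi u(ge^{tH_0})|\,|\Psi v(ge^{-tH_0})|\,dg . \]
The action of $A$ on $Y$ is mixing, so the integral has a positive limit as $t\to\infty$. Since $[W]_{R,\infty}\lesssim R^{d/2}$, we get $[E]_{R,\infty}\gtrsim R^d$ for large $R$. Continuity in the $C^s$-norm would imply $[E]_{R,\infty}\lesssim R^s$. This proves (i).

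\subsection*{The Lower Bound on the Diagonal}

Let $\phi=\psi$ be real-valued, let $R=\sqrt\mu$, and put
\[ \varsigma=R^{-1}\sum_{j=1}^d[Z_j\hPS]_{R,\infty}. \]
We claim that $\varsigma\gtrsim1$ for every $J$.

The distribution $\hPS$ is annihilated by $\la+\lm$. It is also invariant under $U(w)$, because $T=T'$ and $\Rad(U(w)f)(b,b')=\Rad f(b',b)$. As $\Ad(w)\overline\lnn=\lnn$, it follows that $R^{-1}[Z\hPS]_{R,\infty}\lesssim\varsigma$ for all $Z$ in a basis of $\g$. An $R$-bump with integral zero is the divergence of a vector field supported in a comparable ball. By rescaling, it has the form $R^{-1}\sum_ZZf_Z$ with $R$-bumps $f_Z$. Fix an $R$-bump $\theta$ with integral one. Then \eqref{eq:star} gives, for every $R$-bump $f$,
\begin{equation}\label{eq:flat}
\Big\|\hPS\star f-\Big(\int_Gf\Big)\,\hPS\star\theta\Big\|_1\lesssim\varsigma .
\end{equation}

Let $x,y$ be local coordinates on $B$ centered at $b_+,b_-$. Let $\theta'$ be an $R$-bump on $AM$ with integral one, and let $u_1,u_2,v_1,v_2\in C_c^\infty(\mathbb R^d)$. By \eqref{eq:second}, the functions
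\[ f_{jk}(g(b,b')e^{tH_0}m)=R^{2d}u_j(Rx)\,v_k(Ry)\,\theta'(e^{tH_0}m)\,d_{\mu,\mu}(g(b,b'))^{-1} \]
are $R$-bumps. They satisfy $\Rad f_{jk}=R^{2d}u_j(R\,\cdot)\otimes v_k(R\,\cdot)$. Hence the $2\times2$ matrix $(\hPS\star f_{jk})$ is singular at every point of $Y$. On the other hand, as $\mu\to\infty$,
\[ \int_Gf_{jk}\longrightarrow c\iint u_j(x)v_k(y)e^{-i\mathfrak q(x,y)}\,dx\,dy, \]
where $c>0$ and $\mathfrak q$ is the quadratic Taylor polynomial of $H(g)+H(gw)$, viewed as a function of $(gb_+,gb_-)$.

By \eqref{eq:h}, $\mathfrak q(x,0)$ and $\mathfrak q(0,y)$ are positive definite. But $\mathfrak q$ vanishes on the tangent space of the $K$-orbit of $(b_+,b_-)$. So $\mathfrak q$ has a nonzero mixed part, and $e^{-i\mathfrak q}$ is not a product of a function of $x$ and a function of $y$. We can therefore choose $u_j,v_k$ so that the limit matrix is invertible. For large $\mu$, the matrix $(\int f_{jk})$ then stays at a positive distance from the cone of singular matrices. Consequently
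\[ |\hPS\star\theta|\lesssim\sum_{j,k}\Big|\hPS\star f_{jk}-\Big(\int_Gf_{jk}\Big)\hPS\star\theta\Big| \]
pointwise on $Y$. Since $\int_Y\hPS\star\theta=1$, the claim follows from \eqref{eq:flat}.

Finally, $Z_j\hPS=Z_jD$, and $[F]_{R,\infty}\lesssim[D]_{R,\infty}\lesssim1$ by \eqref{eq:F} and Proposition \ref{prop:PS}(i). Propositions \ref{prop:flow}(i) and \ref{prop:compare}(ii) now give
\[ 1\lesssim\varsigma\lesssim[F]_{R,\infty}\le C_\epsilon[E_0]_{R,\infty}+C\epsilon . \]
For small $\epsilon$ this yields $[E_0]_{R,\infty}\gtrsim1$. By \eqref{eq:E} we have $[E-E_0]_{R,\infty}=O(\mu^{-l})$, so $[E]_{R,\infty}\gtrsim1$ as well. By Lemma \ref{lem:norms}(ii), there is a symbol $a$ with $\|a\|_{C^s}\lesssim\mu^{s/2}$ and $|E(a)|\gtrsim1$, and we may average it over $M$. This proves the lower bound in (ii). The matching upper bound on surfaces is \eqref{eq:holder}. \qed

\end{document}
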